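\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,times}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Lmot}{\mathrm L_{mot}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sA}{\mathscr A}
\newcommand{\sG}{\mathscr G}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\ul}{\underline}
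\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf Serre's theorem on Postnikov towers\\ in motivic homotopy theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a smooth proper variety over any field has nonzero $\A^1$-homotopy sheaves in infinitely many degrees, unless it contains no rational curve over the separable closure, in which case it is $\A^1$-rigid.
We also show that over a perfect field the suspension of a connected motivic space has an infinite Postnikov tower whenever its suspension spectrum is dualizable and nonzero, even if its étale and real realizations are acyclic.
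\end{abstract}

\begin{footnotesize}
\setcounter{tocdepth}{1}
\tableofcontents
\end{footnotesize}

\section{Introduction}
A simply connected finite complex with a finite Postnikov tower is contractible.
Serre proved the statement at the prime $2$ \cite{Serre}, and Umeda treated odd primes \cite{Umeda}.
After Miller's proof of the Sullivan conjecture \cite{Miller}, McGibbon and Neisendorfer showed that torsion occurs in infinitely many homotopy groups of a non-contractible such complex \cite{MN}; see also \cite{LS,Neisendorfer}.

In the homotopy theory of Morel and Voevodsky \cite{MV}, finite complexes are replaced by smooth varieties and their finite colimits, and homotopy groups by the Nisnevich sheaves $\pi_n^{\A^1}$.
These sheaves are known in low degrees for a handful of spaces, beginning with Morel's computations \cite{Morel}.
Individual classes in higher degrees can be shown to be nonzero by realizing them in topology, and Levine has compared the stable homotopy groups of the motivic and classical spheres \cite{Levine}.
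We know of no published result that decides, for a general variety, whether the motivic Postnikov tower stops.

This paper takes up that question.
The tower can certainly stop: abelian varieties and curves of positive genus are discrete as motivic spaces.
One cannot simply quote the topological theorem, for two reasons.
First, realization does not respect Postnikov towers; a very general hypersurface of large degree and dimension at least $2$ is discrete, although its complex points form a simply connected closed manifold.
Second, a finite motivic space can have acyclic realizations without being trivial.
This happens for mod $p$ Moore spaces in characteristic $p$, and in characteristic $0$ the question of what realizations fail to see includes Bloch's conjecture on surfaces.

Write $\Spc(k)$ for the $\infty$-category of motivic spaces over a field $k$, that is, $\A^1$-invariant Nisnevich sheaves of spaces on $\Sm_k$, and $\Lmot$ for the localization onto it.
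Call a motivic space \emph{truncated} if it is $N$-truncated as a Nisnevich sheaf for some $N$; equivalently, its homotopy sheaves vanish in degrees above $N$, at all local base points.
A smooth scheme $X$ is called truncated if $\Lmot X$ is.
Our results are the following.

\begin{theorem}[See Theorems \ref{thm:curves} and \ref{thm:suspension}, and Corollaries \ref{cor:compact} and \ref{cor:dichotomy}.] \label{thm:intro}
Let $k$ be a field with separable closure $k^s$.
\begin{enumerate}[noitemsep,topsep=1pt]
\item Let $X$ be a smooth separated $k$-scheme of finite type.
  \begin{enumerate}[noitemsep,topsep=1pt]
  \item If $f: \P^1_{k^s} \to X$ is non-constant and $\ell$ is a prime invertible in $k$, then for infinitely many $n$ the group $\pi_n^{\A^1}(X,f(\infty))(k^s)$ is not uniquely $\ell$-divisible.
  \item If $X$ is proper, then $X$ is truncated if and only if no such $f$ exists, and in that case $X$ is $0$-truncated.
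  \end{enumerate}
\item Let $\sX \in \Spc(k)_*$ be compact, simply connected and truncated.
Then the reduced mod $\ell$ étale cohomology of $\sX$ over $k^s$ vanishes for all $\ell$ invertible in $k$, and its reduced mod $\ell$ real-étale cohomology over each real closure of $k$ vanishes for all $\ell$.
\item Suppose that $k$ is perfect, that $\sA \in \Spc(k)_*$ is connected, and that $\Sigma^\infty \sA \in \SH(k)$ is dualizable.
If $\Sigma \sA$ is truncated, then $\Sigma^\infty \sA = 0$.
\end{enumerate}
\end{theorem}

\begin{rem}[Hypotheses and limitations]
Every compact $\sA$ has a dualizable suspension spectrum in characteristic $0$ \cite{Riou}, and so does every finite cell complex in any characteristic.
The examples $S^1 = \Sigma S^0$ and $K(\Q,3) = \Sigma S^2_\Q$ show that both hypotheses on $\sA$ in (3) are needed.

The theorem answers the question completely for smooth proper varieties, and for finite suspensions up to stable triviality.
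It does not settle the case of a compact simply connected motivic space that has acyclic realizations and is not a suspension.
Also, part (1a) is the analog of the theorem of Serre and Umeda; we do not prove the stronger assertion that the groups in question contain $\ell$-torsion.
\end{rem}

\subsection*{Proof structure}
There are three ingredients.
\begin{enumerate}[noitemsep,topsep=1pt]
\item Constant sheaves with $\ell$-finite values are $\A^1$-invariant for both the étale and the real-étale topology.
Every motivic space therefore maps to a limit of such sheaves which sees all of its cohomology.
If the cohomology is bounded, the Sullivan conjecture holds for \emph{each space of sections} of this limit.
The arguments of Zabrodsky and Neisendorfer can then be run one smooth scheme at a time, and we never need to know how realization acts on a homotopy sheaf.

\item A variety containing a complete rational curve is not $\A^1$-simply connected, and need not be $\A^1$-connected.
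We use the fundamental group to our advantage.
Roots of unity lift to $\pi_1^{\A^1}(\P^1)$, and this produces an ordinary space with finite cyclic fundamental group, with the same higher homotopy groups as $X$, on which a first Chern class is nonzero.

\item For suspensions we use a trace.
If $\Sigma \sA$ is truncated, long commutators in its loop group vanish, and so a long Lie bracket vanishes in the tensor algebra on $\Sigma^\infty \sA$.
A partial trace shortens the bracket by one letter, provided that the Euler characteristic of $\sA$ is nilpotent in $\GW(k)$.
By Pfister's theorem, this is guaranteed by the étale and real-étale acyclicity from (1) taken together.
Partial traces of permutations are used in a similar way in the theory of finite-dimensional motives \cite{Kimura,AK}.
\end{enumerate}

\subsection*{Organization}
Two preliminary sections come first: \S\ref{sec:top} contains the facts about ordinary spaces that we use, and \S\ref{sec:coh} those about the two topologies.
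Parts (2), (1) and (3) of Theorem \ref{thm:intro} are proved in \S\ref{sec:compact}, \S\ref{sec:curves} and \S\ref{sec:susp}, respectively.
Some complements are given in \S\ref{sec:complements}.

\section{Negligible spaces and the Sullivan conjecture} \label{sec:top}
Throughout this section $\ell$ is a prime, and cohomology has coefficients in $\F_\ell$.
Nothing here is new; compare \cite[\S 9]{Miller} and \cite{Neisendorfer}.

\subsubsection*{Negligible spaces}
\begin{defn}
A space $Z$ is a \emph{Miller space} if
\begin{enumerate}[noitemsep,topsep=1pt,label=(\alph*)]
\item $\Map(-,Z)$ inverts mod $\ell$ homology equivalences, and
\item the inclusion of constant maps $Z \to \Map(B\Z/\ell,Z)$ is an equivalence.
\end{enumerate}
A space $Y$ is \emph{negligible} if $Z \to \Map(Y,Z)$ is an equivalence for every Miller space $Z$.
\end{defn}

Thus $B\Z/\ell$ and all mod $\ell$ acyclic spaces are negligible, and so are filtered colimits of negligible spaces.

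\begin{lem}[Zabrodsky] \label{lem:zab}
If all fibers of $E \to B$ are negligible, then $E$ is negligible if and only if $B$ is.
\end{lem}
\begin{proof}
Write $E = \colim_{b \in B} E_b$.
For a Miller space $Z$ we get $\Map(E,Z) \simeq \lim_{b} \Map(E_b,Z) \simeq \lim_b Z \simeq \Map(B,Z)$.
\end{proof}

\begin{proposition} \label{prop:negligible}
Let $Y$ be a connected space such that $\pi_1 Y$ is a finite $\ell$-group and $\pi_n Y$ is uniquely $\ell$-divisible for all large $n$.
Then $Y$ is negligible.
\end{proposition}
\begin{proof}
We apply Lemma \ref{lem:zab} repeatedly.
By induction on the order, $BG$ is negligible for every finite $\ell$-group $G$.
Passing to filtered colimits, $K(A,1)$ is negligible if $A$ is an $\ell$-primary torsion abelian group.
It is also negligible if $A$ is uniquely $\ell$-divisible, being mod $\ell$ acyclic.
The path fibration shows that $K(A,n+1)$ is negligible whenever $K(A,n)$ is.

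Let $A$ be any abelian group, and let $T$, $A'$ and $Q$ be the kernel, image and cokernel of $A \to A[1/\ell]$.
Both $T$ and $Q$ are $\ell$-primary torsion groups, so the fiber sequences
\[ K(Q,1) \to K(A',2) \to K(A[1/\ell],2) \quad\text{and}\quad K(T,2) \to K(A,2) \to K(A',2) \]
show that $K(A,2)$ is negligible.
Hence $K(A,n)$ is negligible for all $n \ge 2$, and so is each truncation $\tau_{\le N} Y$.
For large $N$ the fiber of $Y \to \tau_{\le N} Y$ is simply connected with uniquely $\ell$-divisible homotopy groups.
It is therefore mod $\ell$ acyclic, and we are done.
\end{proof}

\subsubsection*{$\ell$-profinite spaces}
A space is \emph{$\ell$-finite} if it is truncated, has finitely many components, and all its homotopy groups are finite $\ell$-groups.
These spaces form an essentially small $\infty$-category $\Spc_\ell$, closed under finite limits.
Pro-objects of $\Spc_\ell$ correspond to left exact functors $\Spc_\ell \to \Spc$, via $\{Z_i\} \mapsto \colim_i \Map(Z_i,-)$.
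The cohomology of $\{Z_i\}$ is $\colim_i H^*(Z_i)$.

\begin{lem} \label{lem:generation}
The spaces $K(\F_\ell,j)$, $j \ge 0$, generate $\Spc_\ell$ under finite limits and retracts.
Consequently a map of pro-objects of $\Spc_\ell$ that induces an isomorphism on cohomology is an equivalence.
\end{lem}
\begin{proof}
A connected $\ell$-finite space is nilpotent, so it is obtained from the point by taking, finitely many times, the fiber of a map to some $K(\F_\ell,j)$.
The empty space is the fiber product of two distinct points of $\F_\ell$, and a non-empty finite set is a retract of a power of $\F_\ell$.
Finally, a non-empty $\ell$-finite space $K$ is a retract of the product of $\pi_0 K$ with all the components of $K$.
For the last claim, a cohomology isomorphism induces an equivalence on maps into each $K(\F_\ell,j)$, hence on maps into every $\ell$-finite space.
\end{proof}

We use the following form of the Sullivan conjecture.

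\begin{theorem}[Lannes, Morel] \label{thm:sullivan}
Let $\{Z_i\}$ be a pro-object of $\Spc_\ell$ whose cohomology vanishes in all large degrees.
Then $\{Z_i\} \to \{\Map(B\Z/\ell,Z_i)\}$ is an equivalence of pro-objects of $\Spc_\ell$.
\end{theorem}
\begin{proof}
If $K$ is $\ell$-finite, then $\Map(B\Z/\ell,K)$ is unchanged on replacing $B\Z/\ell$ by a large finite skeleton, so it is $\ell$-finite.
Its cohomology is $TH^*(K)$, where $T$ is Lannes' functor \cite{Lannes}, \cite[\S 3]{MorelT}.
The functor $T$ preserves colimits, and the natural map $TM \to M$ is an isomorphism if the unstable module $M$ is locally finite, in particular if it is bounded \cite[Theorem 6.2.1]{Schwartz}.
Now apply Lemma \ref{lem:generation}.
\end{proof}

\section{Étale and real-étale completions} \label{sec:coh}
In this section we treat two situations at once:
\begin{itemize}[noitemsep,topsep=1pt]
\item $k$ is separably closed, $\ell$ is a prime invertible in $k$, and $t$ is the étale topology on $\Sm_k$;
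\item $k$ is real closed, $\ell$ is any prime, and $t$ is the real-étale topology on $\Sm_k$ \cite{Scheiderer}.
\end{itemize}
We call such a triple $(k,\ell,t)$ \emph{geometric}.

\subsubsection*{Constant sheaves}
Write $a_t$ for $t$-sheafification and $\ul K$ for the constant $t$-sheaf on a space $K$.
The functor $K \mapsto \ul K$ is left exact, and $\ul K(\Spec k) \simeq K$.
For a presheaf of spaces $\sX$ on $\Sm_k$ set
\[ H^j_t(\sX) = \pi_0 \Map(\sX, \ul{K(\F_\ell,j)}). \]
We say that $\sX$ has \emph{bounded cohomology} if this group vanishes for all large $j$.

\begin{lem} \label{lem:constant}
Let $K$ be an $\ell$-finite space.
\begin{enumerate}[noitemsep,topsep=1pt]
\item The sheaf $\ul K$ is a motivic space.
\item For $U \in \Sm_k$, the functor $\Map(-,\ul K(U))$ inverts mod $\ell$ homology equivalences.
\item Compact motivic spaces have bounded cohomology.
\end{enumerate}
\end{lem}
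\begin{proof}
In (1) and (2) we may assume that $K = K(\F_\ell,j)$, by Lemma \ref{lem:generation}.
Then (1) is the homotopy invariance of étale cohomology \cite[Exposé XV]{SGA4} in the first case.
In the second it is an instance of the $\A^1$-invariance of constant real-étale sheaves \cite[Theorem 1.1(2)]{ABEH}; for abelian coefficients this goes back to Delfs and Scheiderer \cite{Scheiderer}.
Statement (2) holds because $\ul K(U)$ is a product of Eilenberg--Mac Lane spaces of $\F_\ell$-vector spaces.

By (1), the motivic spaces with bounded cohomology are closed under finite colimits and retracts in $\Spc(k)$, and $H^*_t(\Lmot U) = H^*_t(U)$ for $U \in \Sm_k$.
The latter vanishes above degree $2 \dim U$ in the étale case \cite[Exposé X]{SGA4} and above degree $\dim U$ in the real-étale case \cite[Theorem 7.6]{Scheiderer}.
This proves (3).
\end{proof}

\subsubsection*{The completion}
Let $\sX$ be a presheaf of spaces on $\Sm_k$.
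The functor $K \mapsto \Map(\sX,\ul K)$ on $\Spc_\ell$ is left exact, so it corresponds to a pro-object $\{Z_i\}$, whose cohomology is $H^*_t(\sX)$.
We obtain a map to a $t$-sheaf
\[ \sX \longrightarrow \widehat\sX := \lim_i \ul{Z_i}. \]
By construction, \emph{every map $\sX \to \ul K$ with $K$ an $\ell$-finite space factors through $\widehat\sX$}.

\begin{proposition} \label{prop:completion}
If $\sX$ has bounded cohomology, then $\widehat\sX(U)$ is a Miller space for every $U \in \Sm_k$.
\end{proposition}
\begin{proof}
Condition (a) is stable under limits, so it follows from Lemma \ref{lem:constant}(2).
If $K$ is $N$-truncated then so is $\ul K(U)$.
Replacing $B\Z/\ell$ by a finite skeleton and using left exactness, we see that the natural map
\[ \ul{\Map(B\Z/\ell,K)}(U) \longrightarrow \Map(B\Z/\ell,\ul K(U)) \]
is an equivalence.
Hence $\Map(B\Z/\ell,\widehat\sX(U)) \simeq \lim_i \ul{\Map(B\Z/\ell,Z_i)}(U)$.
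This limit depends only on the pro-object $\{\Map(B\Z/\ell,Z_i)\}$, so condition (b) follows from Theorem \ref{thm:sullivan}.
\end{proof}

\subsubsection*{Stable realization and base change}
Both cohomology theories factor through $\SH(k)$.
More precisely, there is a symmetric monoidal, colimit preserving functor
\begin{equation} \label{eq:real}
r_t: \SH(k) \longrightarrow D(\F_\ell)
\end{equation}
such that the reduced cohomology of $\sX \in \Spc(k)_*$ in degree $j$ is $[r_t \Sigma^\infty \sX, \F_\ell[j]]$.
In the étale case this follows from the rigidity theorem for étale motives \cite[Theorem 4.5.2]{CD}.
In the real-étale case it follows from Bachmann's theorem that the real-étale localization of $\SH(k)$ is the category of spectra \cite[Theorem 35]{Bachmann}.
There $\Gm$ goes to $S^0$, and so $\P^1$ goes to $S^1$.

To reach a geometric triple from an arbitrary field, we extend scalars to a separable or real closure.
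Pullback along a separable field extension is a left exact functor on Nisnevich sheaves which commutes with $\Lmot$ \cite[Appendix A]{Hoyois}.
It thus preserves compact, truncated and simply connected motivic spaces, and is compatible with homotopy sheaves.
We use this without further comment.

\section{Simply connected motivic spaces} \label{sec:compact}
\begin{theorem} \label{thm:serre}
Let $(k,\ell,t)$ be geometric and let $\sX \in \Spc(k)_*$ be simply connected, with bounded cohomology.
Suppose that the $t$-sheaf $a_t \pi_n(\sX)$ is uniquely $\ell$-divisible for all large $n$.
Then $H^j_t(\sX) = 0$ for all $j > 0$.
\end{theorem}
\begin{proof}
Choose $N \ge 1$ such that the hypothesis holds for $n > N$, and let $\sY$ be the $N$-truncation of $a_t \sX$ in $t$-sheaves.
On each stalk, $a_t\sX \to \sY$ has a simply connected fiber with uniquely $\ell$-divisible homotopy groups.
The map therefore induces an isomorphism on mod $\ell$ homology sheaves, and so $H^*_t(\sY) \cong H^*_t(\sX)$.
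In particular, Proposition \ref{prop:completion} applies to $\sY$.

Let $\sY'$ be the presheaf that sends $U$ to the fiber of $\sY(U) \to \tau_{\le 1}(\sY(U))$ over the base point.
Sheafification is left exact and commutes with truncation, and $\sY$ is a simply connected sheaf; hence $a_t \sY' \simeq \sY$.
Each space $\sY'(U)$ is simply connected and $N$-truncated, so it is negligible by Proposition \ref{prop:negligible}.

The space $\Map(\sY',\widehat\sY)$ is the limit of the spaces $\Map(\sY'(U),\widehat\sY(V))$ over the twisted arrow category of $\Sm_k$, with objects $V \to U$.
Each $\widehat\sY(V)$ is a Miller space, so the projection $\sY' \to *$ induces an equivalence on every term of this diagram.
As $\widehat\sY$ is a $t$-sheaf, we find that
\[ \Map(*,\widehat\sY) \simeq \Map(\sY',\widehat\sY) \simeq \Map(\sY,\widehat\sY). \]
Thus $\sY \to \widehat\sY$ factors through the point, and hence so does every map $\sY \to \ul{K(\F_\ell,j)}$.
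Since $H^j_t(\Spec k) = 0$ for $j > 0$, the theorem follows.
\end{proof}

\begin{cor} \label{cor:compact}
Let $k$ be any field and let $\sX \in \Spc(k)_*$ be compact, simply connected and truncated.
If $(k',\ell,t)$ is geometric, with $k'$ a separable or real closure of $k$, then $H^j_t(\sX_{k'}) = 0$ for all $j > 0$.
\end{cor}
\begin{proof}
Combine Lemma \ref{lem:constant}(3) and Theorem \ref{thm:serre}.
\end{proof}

\begin{ex}
Let $X$ be a smooth $\A^1$-simply connected variety over $\R$.
Its real-étale cohomology is the singular cohomology of $X(\R)$.
If this manifold is not acyclic, then $\pi_n^{\A^1}(X)$ has nonzero real-étale sheafification for infinitely many $n$.
No hypothesis on $X(\C)$ is involved.
\end{ex}

\section{Varieties containing a rational curve} \label{sec:curves}
Until Corollary \ref{cor:dichotomy}, the field $k$ is separably closed, $\ell$ is a prime invertible in $k$, and $t$ is the étale topology.
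If $q$ is a power of $\ell$, we write $\mu_q$ for the group $\mu_q(k)$ and identify it with $\Z/q$.
A field has no nontrivial Nisnevich covers, so $\pi_n^{\A^1}(X,x)(k)$ is the $n$-th homotopy group of the space $(\Lmot X)(k)$.

\subsubsection*{Roots of unity and the projective line}
Let $P$ be the component of $\infty$ in $(\Lmot \P^1)(k)$.
The line bundle $\mathscr O(1)$ defines a map $P \to (B\Gm)(k) = Bk^\times$.
Morel has shown that on fundamental groups this gives a central extension \cite[\S 7.3]{Morel}
\[ 1 \longrightarrow K_2^{MW}(k) \longrightarrow \pi_1 P \longrightarrow k^\times \longrightarrow 1. \]
(His base field is perfect; apply the result over the prime field and evaluate at $k$.)

\begin{lem} \label{lem:lift}
The inclusion $\mu_q \subset k^\times$ lifts to a homomorphism $s: \mu_q \to \pi_1 P$.
\end{lem}
\begin{proof}
The group $K_2^{MW}(k)$ is generated by symbols $[a][b]$, and $[a^q] = q_\epsilon [a]$ \cite[Lemmas 3.6 and 3.14]{Morel}.
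Since $-1$ is a square in $k$ we have $q_\epsilon = q$.
Every unit is a $q$-th power, so $K_2^{MW}(k)$ is $q$-divisible.
Lift a generator of $\mu_q$ to $g \in \pi_1 P$, and write $g^q = h^q$ with $h \in K_2^{MW}(k)$.
As $h$ is central, $gh^{-1}$ is a lift of order $q$.
\end{proof}

Fix such an $s$ and set $P_q = P \times_{B\pi_1 P} B\mu_q$.
The projection $P_q \to B\mu_q$ has simply connected fiber, so it is injective on $H^2(-;\Z/q)$.

Let $u \in H^2(B\mu_q;\Z/q) \cong \Z/q$ be the class of the extension $\mu_q \to \mu_{q^2} \to \mu_q$; it is a generator.
The étale first Chern class is a map $B\Gm \to \ul{K(\Z/q,2)}$.
On $k$-points it classifies the Kummer extension $\mu_q \to k^\times \to k^\times$, whose restriction to $\mu_q$ has class $u$.
Consequently,
\begin{equation} \label{eq:chern}
\text{the pullback of $c_1(\mathscr O(\delta))$ to $P_q$ is the image of $\delta u$, which is nonzero if $q \nmid \delta$.}
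\end{equation}

\subsubsection*{The general case}
\begin{theorem} \label{thm:curves}
Let $X$ be a smooth separated $k$-scheme of finite type, let $f: \P^1 \to X$ be non-constant, and put $x = f(\infty)$.
Then for infinitely many $n$ the group $\pi_n^{\A^1}(X,x)(k)$ is not uniquely $\ell$-divisible.
\end{theorem}
\begin{proof}
We may assume that $X$ is connected.
Let $U$ be an affine open neighborhood of $x$.
Since $X$ is regular and separated, $X \setminus U$ is the support of an effective Cartier divisor $D$.
The image of $f$ is contained neither in $U$ nor in $D$, so $\delta = \deg f^* \mathscr O(D)$ is positive.
Choose a power $q$ of $\ell$ that does not divide $\delta$.

Set $\sX = \Lmot X$.
By Lemma \ref{lem:constant}(1), the first Chern class of $\mathscr O(D)$ extends to a map $c: \sX \to \ul{K(\Z/q,2)}$, and this factors through $\widehat\sX$.
Let $Y$ be the component of $x$ in $\sX(k)$.
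Using $f_* s: \mu_q \to \pi_1 Y$, form
\[ Y_q = Y \times_{B\pi_1 Y} B\mu_q. \]
This space is connected, its fundamental group is $\mu_q$, and its higher homotopy groups are those of $Y$.
The map $f$ induces a map $P_q \to Y_q$ over $B\mu_q$, and by \eqref{eq:chern} the composite
\[ P_q \longrightarrow Y_q \longrightarrow \widehat\sX(k) \stackrel{c}{\longrightarrow} K(\Z/q,2) \]
is not null-homotopic.
So the middle map is not null-homotopic either.
Its target is a Miller space, by Lemma \ref{lem:constant}(3) and Proposition \ref{prop:completion}.
Hence $Y_q$ is not negligible, and Proposition \ref{prop:negligible} gives the result.
\end{proof}

\begin{cor} \label{cor:dichotomy}
For a smooth proper scheme $X$ over an arbitrary field $k$, the following are equivalent.
\begin{enumerate}[noitemsep,topsep=1pt]
\item The motivic space $\Lmot X$ is truncated.
\item Every morphism $\P^1_{k^s} \to X$ over $k$ is constant.
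\item The sheaf represented by $X$ is $\A^1$-invariant, so that $\Lmot X = X$ is $0$-truncated.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem \ref{thm:curves} shows that (1) implies (2), and (3) clearly implies (1).
Assume (2), and let $h: U \times \A^1 \to X$ be a morphism with $U \in \Sm_k$.
For $v \in U(k^s)$, the map $h(v,-)$ extends to $\P^1_{k^s}$ by properness, so it is constant.
Hence $h$ agrees with $(v,a) \mapsto h(v,0)$ on $k^s$-points.
These are dense in the smooth scheme $U \times \A^1$, and $X$ is separated, so the two morphisms are equal.
This is (3).
\end{proof}

\section{Suspensions and Euler characteristics} \label{sec:susp}
In this section we prove part (3) of Theorem \ref{thm:intro}.
We begin with a computation in an arbitrary tensor category, then relate it to loop groups, and combine it with \S\ref{sec:compact} at the end.

\subsubsection*{Traces of Lie brackets}
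Let $E$ be an object of an additive symmetric monoidal category.
Write $c_m$ for the automorphism of $E^{\otimes m}$ that moves the last factor to the front; thus $c_m^m = \id$.
Define endomorphisms $\beta_m$ of $E^{\otimes m}$ by
\[ \beta_1 = \id_E, \qquad \beta_{m+1} = (\id - c_{m+1}) \circ (\beta_m \otimes \id_E). \]
In other words, $\beta_m$ is the iterated bracket $x_1 \otimes \dots \otimes x_m \mapsto [\dots[[x_1,x_2],x_3],\dots,x_m]$.

Suppose that $E$ is dualizable, with Euler characteristic $d = \tr(\id_E)$, an endomorphism of the unit.
Every map $\varphi: F \otimes E \to F' \otimes E$ has a partial trace $\tr_E(\varphi): F \to F'$.
This operation is additive and natural in $F$ and $F'$.
It sends $\id_{F \otimes E}$ to $d \cdot \id_F$, and it sends the automorphism of $F \otimes E \otimes E$ exchanging the last two factors to $\id_{F \otimes E}$ \cite{JSV}.

\begin{proposition} \label{prop:trace}
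If $E$ is dualizable and $\beta_m = 0$, then $\prod_{j=1}^{m-1}(d^j - 1)$ annihilates $\id_E$.
If moreover $d$ is nilpotent, then $E = 0$.
\end{proposition}
\begin{proof}
The permutation $c_{j+1}$ is the exchange of the last two factors followed by $c_j \otimes \id_E$.
Hence $\tr_E(c_{j+1}) = c_j$, and
\[ \tr_E(\beta_{j+1}) = (d - c_j) \circ \beta_j. \]
Compose on the left with $\sum_{i=0}^{j-1} d^i c_j^{\,j-1-i}$.
Since $c_j^j = \id$, the right hand side becomes $(d^j-1)\beta_j$.
Therefore, if a scalar $a$ annihilates $\beta_{j+1}$, then $a(d^j-1)$ annihilates $\beta_j$.
Descending induction from $j = m-1$ to $j = 1$ proves the first claim.
If $d$ is nilpotent, then each $d^j - 1$ is a unit.
\end{proof}

\subsubsection*{Commutators in the James construction}
From now on $k$ is a perfect field.

\begin{lem} \label{lem:magnus}
Let $\sA \in \Spc(k)_*$ be connected and put $E = \Sigma^\infty \sA$.
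If $\Sigma \sA \in \Spc(k)_*$ is $N$-truncated, then $\beta_m: E^{\otimes m} \to E^{\otimes m}$ is zero for $m > N$.
\end{lem}
\begin{proof}
Let $\sG = \Omega \Sigma \sA$, formed in $\Spc(k)_*$, and let $J(\sA)$ be the free monoid on $\sA$ in pointed Nisnevich sheaves.
James' theorem, applied on stalks, identifies $J(\sA)$ with the loop space of the suspension of $\sA$ in sheaves.
That suspension is simply connected, so $\Lmot$ commutes with taking its loop space \cite[Theorem 6.46]{Morel}.
We conclude that $\sG \simeq \Lmot J(\sA)$ as monoids; see also \cite{WW}.

Consider the group $[\sA^m,\sG]$ of unpointed homotopy classes of maps from the cartesian power.
Let $g_i$ be the $i$-th projection followed by $\sA \to \sG$, and let
\[ \gamma = (\dots((g_1,g_2),g_3),\dots,g_m), \qquad\text{where } (g,h) = ghg^{-1}h^{-1}. \]
The commutator map $\sG \times \sG \to \sG$ is null on the wedge, so it factors through $\sG \wedge \sG$.
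Hence $\gamma$ factors through a pointed map from the smash power $\sA^{\wedge m}$, taken in sheaves.
This smash power is $(m-1)$-connected and $\sG$ is $N$-truncated, so $\gamma = 1$.

We now use the Magnus expansion.
Let $T = \bigoplus_{j \ge 0} E^{\otimes j}$ be the tensor algebra in $\SH(k)$, and let $\xi: \Sigma^\infty_+ \sA \to E$ be the canonical projection, which is split by the base point.
The map $1 + \xi: \sA \to \Omega^\infty T$ sends the base point to $1$, so it extends to a map from $J(\sA)$ to the multiplicative monoid $\Omega^\infty T$.
As the target is a motivic space, we obtain a map of monoids $\sG \to \Omega^\infty T$.
It induces a homomorphism from $[\sA^m,\sG]$ to the units of the ring
\[ R = [\Sigma^\infty_+ \sA^m, T]. \]
This sends $g_i$ to $1 + \xi_i$, where $\xi_i$ is the pullback of $\xi$ along the $i$-th projection.

Let $R^{\ge j} \subset R$ be the ideal of maps into $\bigoplus_{i \ge j} E^{\otimes i}$, so that $R^{\ge i}R^{\ge j} \subset R^{\ge i+j}$.
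If $g = 1+a$ and $h = 1+b$ are units with $a \in R^{\ge j}$, $j \ge 1$, and $b \in R^{\ge 1}$, then
\[ (g,h) = 1 + (ab-ba)g^{-1}h^{-1} \equiv 1 + [a,b] \pmod{R^{\ge j+2}}. \]
By induction, the image of $\gamma$ is congruent to $1 + [\dots[[\xi_1,\xi_2],\xi_3],\dots,\xi_m]$ modulo $R^{\ge m+1}$.
Since $\gamma = 1$, the bracket vanishes.
But this bracket is the composite
\[ \Sigma^\infty_+ \sA^m \simeq (\Sigma^\infty_+ \sA)^{\otimes m} \xrightarrow{\ \xi^{\otimes m}\ } E^{\otimes m} \xrightarrow{\ \beta_m\ } E^{\otimes m} \subset T, \]
and $\xi^{\otimes m}$ is a split epimorphism.
Hence $\beta_m = 0$.
\end{proof}

\subsubsection*{Nilpotence of the Euler characteristic}
Morel has identified the endomorphism ring of the unit of $\SH(k)$ with the Grothendieck--Witt ring $\GW(k)$ \cite[Corollary 6.43]{Morel}.
Under this identification the reduced Euler characteristic of $\P^1$ is $\langle -1 \rangle$.
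We also need a theorem of Pfister: an element of $\GW(k)$ is nilpotent if its rank and its signatures at all orderings of $k$ vanish.
See \cite[Chapter III, \S 3]{MH} for the statement in the Witt ring, and note that the ideal of elements of rank $0$ injects into the Witt ring.

\begin{theorem} \label{thm:suspension}
Let $k$ be a perfect field, and let $\sA \in \Spc(k)_*$ be connected with $E = \Sigma^\infty \sA$ dualizable.
If $\Sigma \sA$ is truncated, then $E = 0$.
\end{theorem}
\begin{proof}
Let $d \in \GW(k)$ be the Euler characteristic of $E$.
By Lemma \ref{lem:magnus} and Proposition \ref{prop:trace}, it suffices to show that $d$ is nilpotent.

Let $(k',\ell,t)$ be geometric, with $k'$ an algebraic or real closure of $k$.
The object $r_t(E_{k'})$ of $D(\F_\ell)$ is dualizable, hence bounded.
By \eqref{eq:real}, the motivic space $\Sigma \sA_{k'}$ therefore has bounded cohomology.
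It is truncated by assumption, and simply connected by Morel's connectivity theorem \cite[Theorem 6.38]{Morel}.
Theorem \ref{thm:serre} shows that its reduced cohomology vanishes, that is, $r_t(E_{k'}) = 0$.
Symmetric monoidal functors preserve traces, so $d$ lies in the kernel of the ring homomorphism
\[ \GW(k) \longrightarrow \GW(k') \stackrel{r_t}{\longrightarrow} \F_\ell. \]

If $k'$ is algebraically closed, then $\GW(k') = \Z$ and this homomorphism is the rank modulo $\ell$.
If $k'$ is real closed, then $\GW(k')$ is generated by $\langle -1 \rangle$, which maps to $-1$, the reduced Euler characteristic of $S^1$.
In this case the homomorphism is the signature modulo $\ell$.
In both cases infinitely many primes $\ell$ are allowed.
Hence the rank and all signatures of $d$ are zero, and $d$ is nilpotent by Pfister's theorem.
\end{proof}

\begin{ex}
Let $k$ be perfect of characteristic $p$ and let $\sA$ be the cofiber of the degree $p$ self-map of $S^i \wedge \Gm^{\wedge j}$, with $i \ge 1$.
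Its étale cohomology with $\F_\ell$-coefficients is trivial for all $\ell \ne p$, and $k$ has no orderings.
Since $p$ is not a unit in $\GW(k)$, we have $\Sigma^\infty \sA \ne 0$.
So $\Sigma \sA$ has infinitely many nonzero homotopy sheaves.
\end{ex}

\section{Complements} \label{sec:complements}
We end with two further consequences of the argument in \S\ref{sec:curves}.
Here $k$ is again separably closed and $\ell$ is invertible in $k$.

\subsection{The first nontrivial degree}
\begin{proposition}
In the situation of Theorem \ref{thm:curves}, let $e = \dim X$.
Then $\pi_n^{\A^1}(X,x)(k)$ fails to be uniquely $\ell$-divisible for some $n$ with $2 \le n \le 2e+1$.
\end{proposition}
\begin{proof}
Keep the notation of the proof of that theorem, but choose $q$ so that it does not divide $\delta^{e+1}$.
Suppose that the claim fails.
Then the fiber of $Y_q \to B\mu_q$ has no reduced homology with coefficients in $\Z/q$ in degrees $\le 2e+1$.
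Hence $H^j(B\mu_q;\Z/q) \to H^j(Y_q;\Z/q)$ is bijective for $j = 2$ and injective for $j = 2e+2$.
Restricting to $P_q$ and using \eqref{eq:chern}, we see that the pullback of $c$ to $Y_q$ is the image of $\delta u$.
As $u^{e+1}$ generates $H^{2e+2}(B\mu_q;\Z/q) \cong \Z/q$, the pullback of $c^{e+1}$ is nonzero.
This is impossible, because the étale cohomology of $X$ vanishes above degree $2e$.
\end{proof}

\subsection{Semisimple groups}
Theorem \ref{thm:curves} also applies, indirectly, to some affine varieties that are not $\A^1$-simply connected.

\begin{cor}
Let $G \ne 1$ be a connected semisimple group over $k$.
Then $\pi_n^{\A^1}(G,1)(k)$ fails to be uniquely $\ell$-divisible for infinitely many $n$.
\end{cor}
\begin{proof}
Choose a maximal torus and a Borel subgroup $T \subset B \subset G$; they are split.
The Nisnevich classifying sheaf $BT$ is $\A^1$-invariant, so the fiber sequence $G \to G/T \to BT$ is preserved by $\Lmot$ \cite[\S 6.4]{Morel}.
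The space $(BT)(k)$ is $1$-truncated, and $G/T \to G/B$ is a Zariski locally trivial bundle of affine spaces, hence a motivic equivalence.
Thus $\pi_n^{\A^1}(G,1)(k) \cong \pi_n^{\A^1}(G/B,B)(k)$ for $n \ge 2$.
Now apply Theorem \ref{thm:curves} to a Schubert curve in $G/B$.
\end{proof}

\end{document}
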